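\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hl}{\mathscr H_{\loc}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Stochastic geometric wave equations]{A short existence proof for
stochastic geometric wave equations with homogeneous targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

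\begin{abstract}
Brze\'zniak and Ondrej\'at proved that the stochastic wave equation with values
in a compact Riemannian homogeneous space $M$ has a global weak solution in
every space dimension. We give a short proof of this theorem and of the
accompanying local energy inequality. The solution is obtained as a limit of
finite systems of stochastic differential equations on $TM$, so that no
existence theory for SPDEs and no compactness in non-metrizable spaces is
needed. The proof also allows the coefficients of the velocity to be arbitrary
continuous bundle homomorphisms.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A wave map is a solution of the wave equation constrained to a Riemannian
manifold $M$. Randomly forced wave maps were introduced by Brze\'zniak and
Ondrej\'at. They constructed global solutions on $\R^{1+1}$ for general compact
targets in \cite{BO07,BO11}, and on $\R^{1+d}$, $d\ge1$, for compact homogeneous
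targets in \cite{BO}. The purpose of this paper is to give a simpler proof of
the last result.

Let us recall the deterministic background. Global weak wave maps into spheres
were constructed by Shatah \cite{Shatah}, who penalized the constraint and wrote
the equation as a system of conservation laws. Freire \cite{Freire} extended
this to homogeneous spaces; the corresponding conservation laws for harmonic maps
are in H\'elein \cite{Helein}. Viscous and variational approximations were used
by Zhou \cite{Zhou} and by Geng and Wang \cite{GW}. One can also keep the
constraint and discretize the space variable. This was done by Sulem, Sulem and
Bardos \cite{SSB} for spin systems, by M\"uller and Struwe \cite{MS} for wave
maps on $\R^{1+2}$, and by Bartels, Feng and Prohl \cite{BFP} and Karper and
Weber \cite{KW} for wave maps into spheres. We follow this last route. Our
closest model is \cite{KW}, which contains the discrete conservation law
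\eqref{eq:dcons} for the unforced equation with $M=\mathbb S^2$.

With $M$ embedded in $\R^n$ and $\mathbf S$ denoting its second fundamental
form, the equation is
\begin{equation}\label{eq:wave}
\begin{split}
\partial_{tt}u=\Delta u&+\mathbf S_u(\partial_tu,\partial_tu)
-\sum_{k=1}^d\mathbf S_u(\partial_ku,\partial_ku)\\
&+f(u,\partial_tu,\nabla u)+g(u,\partial_tu,\nabla u)\,\dot W .
\end{split}
\end{equation}
Here $f$ and $g$ are continuous in $u$ and affine in the derivatives, and $W$ is
a spatially homogeneous Wiener process. The initial data are random and have
locally finite energy. Nothing is assumed about their moments or their growth at
infinity.

The proof in \cite{BO}, which is the only one we know of, uses penalization. We
use instead finitely many particles which move on $M$ and are coupled by the
discrete Laplacian. This removes the three longest parts of the argument.
\begin{itemize}
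\item The penalized equation is itself an SPDE with non-Lipschitz coefficients.
Its solvability and its local energy inequality are imported in \cite{BO} from
the separate paper \cite{O}. Our approximation is a finite-dimensional equation
with smooth coefficients, and its energy inequality comes from one summation by
parts against an exponential weight.
\item Penalized solutions leave $M$, and their velocities converge only weakly
in time. Hence \cite{BO} needs separate estimates for the momenta in negative
Sobolev spaces, Jakubowski's theorem \cite{Jak}, and a reconstruction of the
constraint and of a weakly continuous adapted velocity. Our approximations
remain in $TM$, they are tight in a Polish space, and their velocities converge
weakly at \emph{every} time.
\item The noise term is identified in \cite{BO} through its quadratic and cross
variations. Here the stochastic integrals converge directly.
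\end{itemize}
We keep from \cite{BO} the reduction of \eqref{eq:wave} to conservation laws,
and we reprove it in Sections \ref{sec:product}--\ref{sec:outline}. Apart from
the equivariant embedding of $M$ and the description of $W$, which belong to the
setting of the theorem, we quote only textbook results. As a by-product, we
answer the question raised in \cite[Remark 4.7]{BO}; see Remark \ref{rem:vbh}.

\section{Notation and Conventions}\label{sec:notation}

\begin{trivlist}
\item[$\bullet$] $\N=\{1,2,\dots\}$ and $\R_+=[0,\infty)$. Open balls in $\R^d$
are denoted by $B(x,R)$, and $B_R=B(0,R)$. The Euclidean product is
$\lb\cdot,\cdot\rb$. We write $(\phi,\psi)=\int_{\R^d}\lb\phi,\psi\rb\,dx$,
$\|\cdot\|_R=\|\cdot\|_{L^2(B_R)}$ and $\mathscr D=C_c^\infty(\R^d;\R^n)$. The
arrow $\wto$ means weak convergence in $L^2(B_R)$ for every $R$.

\item[$\bullet$] $M$ is a compact Riemannian manifold of positive dimension on
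which a compact Lie group acts transitively by isometries. By the Moore--Schlafly
theorem \cite{MoS}, $M$ has an isometric embedding into some $\R^n$ under which
the action becomes the restriction of an orthogonal representation. As in
\cite{BO}, we identify $M$ with its image. In particular, $|p|$ is a positive
constant on $M$. The orthogonal projection onto $T_pM$ is $P(p)$, and the sign of
$\mathbf S$ is such that geodesics satisfy
$\ddot\gamma=\mathbf S_\gamma(\dot\gamma,\dot\gamma)$.

\item[$\bullet$] $\Hl=H^1_\loc(\R^d;\R^n)\times L^2_\loc(\R^d;\R^n)$, and
$\Hl(M)$ is the closed subset of pairs with $(u(x),v(x))\in TM$ for a.e.\ $x$.
Both are Polish spaces. Recall that $\partial_ku\in T_uM$ a.e.\ for such pairs.
\end{trivlist}

We will often use the following fact. Let $u^m,u$ be $M$-valued, and let
continuous matrix functions $a^m$ converge to $a$ uniformly on $M$. Then
\begin{equation}\label{eq:ws}
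u^m\to u\ \text{in }L^2_\loc,\quad \xi^m\wto\xi
\qquad\Longrightarrow\qquad a^m(u^m)\xi^m\wto a(u)\xi .
\end{equation}
Indeed, $a^m(u^m)^\top\phi\to a(u)^\top\phi$ in $L^2(B_R)$ for each
$\phi\in L^2(B_R)$, by dominated convergence.

\section{The Wiener process}\label{sec:Wiener}

Let $\mu$ be a finite symmetric positive measure on $\R^d$. A spatially
homogeneous Wiener process with spectral measure $\mu$, on a stochastic basis
with filtration $\mathbb F=(\mathscr F_t)$, is a family of real
$\mathbb F$-Wiener processes $W\psi$, linear in the Schwartz function $\psi$,
such that $\E|W_t\psi|^2=t\|\widehat\psi\|^2_{L^2(\mu)}$. Its reproducing kernel
space is the isometric image, under $\phi\mapsto\widehat{\phi\mu}$, of the real
Hilbert space
$\{\phi\in L^2(\mu;\mathbb C):\phi(-\xi)=\overline{\phi(\xi)}\}$; see \cite{PZ}.
Take an orthonormal basis $(\phi_l)$ of the latter space, followed by zeros if it
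is finite, and put $q_l=\widehat{\phi_l\mu}$. Then $q(x)=(q_l(x))_{l\in\N}$ is
the coordinate sequence of the function
$\xi\mapsto(2\pi)^{-d/2}e^{i\lb x,\xi\rb}$. Therefore
\begin{equation}\label{eq:q}
q:\R^d\to\ell^2\ \text{is continuous},\qquad
|q(x)|^2_{\ell^2}=c_\mu^2:=(2\pi)^{-d}\mu(\R^d).
\end{equation}

By an \emph{$\mathbb F$-Wiener sequence} we mean an adapted sequence
$\beta=(\beta_l)$ of independent standard Brownian motions such that
$\beta(t+\cdot)-\beta(t)$ is independent of $\mathscr F_t$ for each $t$. For such
$\beta$, the series $W=\sum_l\beta_lq_l$ defines a spatially homogeneous Wiener
process with spectral measure $\mu$, and
\[
\int_0^t(G\,dW,\varphi)=\int_0^t(Gq,\varphi)\,d\beta,\qquad\text{where}\quad
(Gq,\varphi)=\int\lb G,\varphi\rb\,q\,dx\in\ell^2
\]
and $\int H\,d\beta=\sum_l\int H_l\,d\beta_l$. Note that
$|(Gq,\varphi)|_{\ell^2}\le c_\mu\int|G||\varphi|\,dx$. If $H$ is progressively
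measurable with paths in $L^2(0,t;\ell^2)$, then stopping and the It\^o isometry
give
\begin{equation}\label{eq:prob}
\PP\Big(\Big|\int_0^tH\,d\beta\Big|>\varepsilon\Big)\le
\frac{\delta^2}{\varepsilon^2}+\PP\big(\|H\|_{L^2(0,t;\ell^2)}\ge\delta\big),
\qquad\varepsilon,\delta>0 .
\end{equation}

\section{The main result}\label{sec:main}

\begin{assumption}\label{ass}
Each $b\in\{f,g\}$ has the form
\[
b(p,\xi_0,\dots,\xi_d)=\sum_{k=0}^db_k(p)\xi_k+b_{d+1}(p),
\]
where the linear maps $b_k(p):T_pM\to T_pM$, $0\le k\le d$, and the vector
$b_{d+1}(p)\in T_pM$ depend continuously on $p\in M$.
\end{assumption}

\begin{definition}\label{def:sol}
Let $\Theta$ be a Borel probability measure on $\Hl(M)$. A weak solution of
\eqref{eq:wave} with initial law $\Theta$ consists of a stochastic basis, a
spatially homogeneous Wiener process $W$ with spectral measure $\mu$, and an
adapted, weakly continuous $\Hl(M)$-valued process $z=(u,v)$, such that $z(0)$
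has law $\Theta$ and, for each $\varphi\in\mathscr D$, almost surely for all
$t\ge0$,
\begin{align}
(u(t),\varphi)&=(u(0),\varphi)+\int_0^t(v,\varphi)\,ds,\label{eq:sol1}\\
(v(t),\varphi)&=(v(0),\varphi)+\int_0^t(u,\Delta\varphi)\,ds
+\int_0^t\Big(\mathbf S_u(v,v)-\sum_{k=1}^d\mathbf S_u(\partial_ku,\partial_ku),
\varphi\Big)\,ds\label{eq:sol2}\\
&\quad+\int_0^t(F,\varphi)\,ds+\int_0^t(G\,dW,\varphi).\notag
\end{align}
Here $F=f(u,v,\nabla u)$ and $G=g(u,v,\nabla u)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $M$ be a compact Riemannian homogeneous space, let $\mu$ be a
finite symmetric positive Borel measure on $\R^d$, and let $f,g$ satisfy
Assumption \ref{ass}. Then for every Borel probability measure $\Theta$ on
$\Hl(M)$, equation \eqref{eq:wave} has a weak solution with initial law $\Theta$.
\end{theorem}

\begin{remark}\label{rem:vbh}
When $f_0$ and $g_0$ are scalar functions, this is \cite[Theorem 4.4]{BO}. The
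case of general $f_0,g_0$ was left open in \cite[Remark 4.7]{BO}. It requires no
extra work here, because the whole velocity, and not only the momenta, converges
weakly at every time.
\end{remark}

To state the energy inequality, fix any constant
$\mathbf s^2\ge\|f_{d+1}\|_\infty^2+\|g_{d+1}\|_\infty^2$ and put
\[
\mathbf e_{x_0,T}(t,u,v)=\int_{B(x_0,T-t)}
\Big\{\tfrac12|v|^2+\tfrac12|\nabla u|^2+\tfrac12|u|^2+\mathbf s^2\Big\}\,dx .
\]
For $M$-valued $u$, the last two terms of the integrand add up to a constant
$\kappa>0$.

\begin{theorem}\label{thm:energy}
The solution in Theorem \ref{thm:main} can be chosen so that the following holds.
Let $L\in C[0,\infty)\cap C^2(0,\infty)$ be nonnegative and nondecreasing, with
\begin{equation}\label{eq:L}
rL'(r)+\max\{0,r^2L''(r)\}\le cL(r),\qquad r>0 .
\end{equation}
Then for all $x_0\in\R^d$, $0\le t\le T$ and Borel sets $\mathcal A\subset\Hl$,
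\[
\E\Big[\mathbf 1_{\mathcal A}(z(0))\sup_{s\le t}
L\big(\mathbf e_{x_0,T}(s,z(s))\big)\Big]\le
2e^{Ct}\,\E\Big[\mathbf 1_{\mathcal A}(z(0))
L\big(\mathbf e_{x_0,T}(0,z(0))\big)\Big],
\]
where $C$ depends only on $c$, $c_\mu$ and the supremum norms of the $f_k$ and
$g_k$.
\end{theorem}

This contains \cite[Theorem 4.8]{BO}, where the factor is $4e^{Ct}$.

\section{A product rule}\label{sec:product}

We will need to test an equation with a random, time-dependent function. The
following lemma takes the place of the It\^o formula in \cite[Lemma 5.1]{BO}.

\begin{lemma}\label{lem:product}
Let $B$ be a ball. Let $\mathbf M,a,\gamma,j_1,\dots,j_d,\dot y$ be adapted,
weakly continuous processes in $L^2(B;\R)$. Let $y$ be an adapted, weakly
continuous process in $H^1_0(B;\R)$ with $y(t)=y(0)+\int_0^t\dot y\,ds$. Suppose
that for all $\psi\in C_c^\infty(B)$
\begin{equation}\label{eq:M}
d(\mathbf M,\psi)=\Big[(a,\psi)-\sum_k(j_k,\partial_k\psi)\Big]dt
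+(\gamma q,\psi)\,d\beta .
\end{equation}
Then
\begin{equation}\label{eq:My}
d(\mathbf M,y)=\Big[(\mathbf M,\dot y)+(a,y)-\sum_k(j_k,\partial_ky)\Big]dt
+(\gamma q,y)\,d\beta .
\end{equation}
\end{lemma}

\begin{proof}
Weakly continuous paths are locally bounded. Hence \eqref{eq:M} extends to
$\psi\in H^1_0(B)$, by density and \eqref{eq:prob}. Let $(\psi_i)$ be an
orthonormal basis of $L^2(B)$ consisting of Dirichlet eigenfunctions of the
Laplacian. The maps $\Pi_J=\sum_{i\le J}(\cdot,\psi_i)\psi_i$ are orthogonal
projections converging strongly to the identity, both in $L^2(B)$ and in
$H_0^1(B)$. Apply integration by parts to the real semimartingale
$(\mathbf M,\psi_i)$ and the $C^1$ process $(y,\psi_i)$, and sum over $i\le J$.
This gives \eqref{eq:My} with $\Pi_Jy$ and $\Pi_J\dot y$ in place of $y$ and
$\dot y$. Now let $J\to\infty$ in the integrated identity, using dominated
convergence in time and \eqref{eq:prob}.
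\end{proof}

\section{The target manifold $M$}\label{sec:manifold}

Let $A^1,\dots,A^N$ be the matrices by which a basis of the Lie algebra of the
group acts on $\R^n$. They are skew-symmetric. The orbit maps of a transitive
action are submersions, so $A^1p,\dots,A^Np$ span $T_pM$ for each $p\in M$. The
next lemma goes back to \cite{Helein}; see also \cite[Lemma 6.5]{BO}.

\begin{lemma}\label{lem:frame}
There are smooth vector fields $Y^1,\dots,Y^N$ on $M$ such that for
$(p,\xi)\in TM$
\begin{equation}\label{eq:frame}
\xi=\sum_i\lb\xi,A^ip\rb\,Y^i(p),\qquad
\mathbf S_p(\xi,\xi)=\sum_i\lb\xi,A^ip\rb\,d_pY^i(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The operator $Q(p)\xi=\sum_i\lb\xi,A^ip\rb A^ip$ is positive definite on $T_pM$,
and the fields $Y^i(p)=Q(p)^{-1}A^ip$ satisfy the first identity. Along a
geodesic $\gamma$ the functions $\lb\dot\gamma,A^i\gamma\rb$ are constant, since
$\ddot\gamma$ is normal and $A^i$ is skew-symmetric. Differentiating the first
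identity along $(\gamma,\dot\gamma)$ therefore gives the second.
\end{proof}

\section{Outline of the proof of the main theorem}\label{sec:outline}

The quadratic terms in \eqref{eq:sol2} are not weakly continuous. As in
\cite[Proposition 7.1]{BO}, we replace \eqref{eq:sol2} by conservation laws that
are affine in $(v,\nabla u)$.

\begin{proposition}\label{prop:cons}
Let $\beta$ be an $\mathbb F$-Wiener sequence, and let $z=(u,v)$ be an adapted,
weakly continuous $\Hl(M)$-valued process satisfying \eqref{eq:sol1}. Suppose
that for all $A\in\{A^1,\dots,A^N\}$ and $\psi\in C_c^\infty(\R^d)$
\begin{equation}\label{eq:cons}
d(\lb v,Au\rb,\psi)=\Big[(\lb F,Au\rb,\psi)
-\sum_k(\lb\partial_ku,Au\rb,\partial_k\psi)\Big]dt
+(\lb G,Au\rb q,\psi)\,d\beta .
\end{equation}
Then \eqref{eq:sol2} holds with $W=\sum_l\beta_lq_l$.
\end{proposition}

\begin{proof}
Let $\varphi\in\mathscr D$ be supported in a ball $B$, and put
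$y^i=\lb Y^i(u),\varphi\rb$. By \eqref{eq:sol1} and the chain rule,
\[
\dot y^i=\lb d_uY^i(v),\varphi\rb,\qquad
\partial_ky^i=\lb d_uY^i(\partial_ku),\varphi\rb+\lb Y^i(u),\partial_k\varphi\rb .
\]
By Rellich's theorem, $u$ is strongly continuous in $L^2_\loc$. So \eqref{eq:ws}
gives the weak continuity needed to apply Lemma \ref{lem:product} to
\eqref{eq:cons}, with $A=A^i$ and $y=y^i$. Sum the results over $i$. Since $v$,
$\partial_ku$, $F$ and $G$ are tangent to $M$ at $u$, the identities
\eqref{eq:frame} turn the sum into
\[
d(v,\varphi)=\Big[(\mathbf S_u(v,v)+F,\varphi)
-\sum_k(\mathbf S_u(\partial_ku,\partial_ku),\varphi)
-\sum_k(\partial_ku,\partial_k\varphi)\Big]dt+(Gq,\varphi)\,d\beta .
\]
This is \eqref{eq:sol2}.
\end{proof}

In Section \ref{sec:prep} we define lattice approximations which satisfy an exact
analogue of \eqref{eq:cons}. In Section \ref{sec:tight} we prove a weighted
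energy inequality for them and deduce tightness. In Section \ref{sec:proof} we
pass to the limit.

\section{Preparation for the proof of the main theorem}\label{sec:prep}

Let $m\in\N$, $h=1/m$ and $\Lambda_m=h\mathbb Z^d\cap[-m,m)^d$. For $x\in\R^d$,
let $[x]$ be the point of $\Lambda_m$ such that
$x\in[x]+[0,h)^d+2m\mathbb Z^d$. A \emph{lattice function} is a function on
$\R^d$ that depends only on $[x]$. It is thus a periodic step function,
determined by finitely many values. For any function $\phi$ on $\R^d$, let
$\tau_k\phi(x)=\phi(x_1,\dots,x_k+h,\dots,x_d)$, and set
\[
D_k=\frac{\tau_k-1}h,\qquad D_k^-=\frac{1-\tau_k^{-1}}h,\qquad
\Delta_h=\sum_{k=1}^dD_k^-D_k,
\]
as well as $D=(D_k)_{k\le d}$ and $D^-=(D^-_k)_{k\le d}$. Then
\begin{equation}\label{eq:parts}
(D_k^-\phi,\psi)=-(\phi,D_k\psi),\qquad
D_k(\phi\psi)=\phi\,D_k\psi+(D_k\phi)\,\tau_k\psi .
\end{equation}

\subsection{Approximation of coefficients and initial data}
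Approximate $f_k$ and $g_k$, $0\le k\le d+1$, uniformly on $M$ by smooth bundle
homomorphisms and vector fields $f_k^m$ and $g_k^m$. After rescaling, we may
assume that the supremum norms do not increase. We extend all homomorphisms to
$\R^n$ by composing them with $P(p)$. The resulting maps $f^m,g^m$ are defined on
$M\times(\R^n)^{d+1}$, take values in $T_pM$, and satisfy
\begin{equation}\label{eq:growth}
|f^m(p,\xi)|^2+|g^m(p,\xi)|^2\le K_0\big(\tfrac12|\xi|^2+\kappa\big),\qquad
K_0=2+4\sum_{k=0}^d\big(\|f_k\|^2_\infty+\|g_k\|_\infty^2\big).
\end{equation}
Put $q^m(x)=(q_1([x]),\dots,q_m([x]),0,0,\dots)$. By \eqref{eq:q},
$|q^m|_{\ell^2}\le c_\mu$ and $q^m(x)\to q(x)$ in $\ell^2$ for every $x$.

Take three independent objects: a random variable $z_0=(u_0,v_0)$ with law
$\Theta$, a point $\theta$ uniformly distributed in $[0,1]^d$, and a sequence
$\beta$ of independent Brownian motions. We use the augmented filtration
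generated by $z_0$, $\theta$ and $\beta$. We define $z_0(x)$ as the limit of the
means of $z_0$ over $B(x,1/j)$ when this limit exists and lies in $TM$, and as a
fixed point of $TM$ otherwise. This representative is jointly Borel in $(z_0,x)$.
The initial data of the approximation are the $TM$-valued lattice functions
\begin{equation}\label{eq:data}
u^m(0,x)=u_0([x]+h\theta),\qquad
v^m(0,x)=\big(v_0\mathbf 1_{\{|v_0|\le m\}}\big)([x]+h\theta).
\end{equation}
Sampling on a generically shifted grid is a familiar device in the theory of
Sobolev maps; see for example \cite{Bethuel}.

\begin{lemma}\label{lem:data}
We have $|Du^m(0)|+|v^m(0)|\le C_0m$ with a deterministic constant $C_0$, and
\[
(u^m(0),Du^m(0),v^m(0))\to(u_0,\nabla u_0,v_0)
\quad\text{in $L^2_\loc$, in probability.}
\]
\end{lemma}

\begin{proof}
The bound holds because $M$ is bounded. For the convergence we may, by
independence, regard $z_0$ as deterministic. Let $m>R+1$. On $B_R$, each of the
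three functions has the form $\phi^m([x]+h\theta)$, where $\phi^m$ is $u_0$,
$Du_0$ or $v_0\mathbf 1_{\{|v_0|\le m\}}$. In each case $\phi^m$ converges in
$L^2_\loc$ to the asserted limit $\phi$. Substituting $[x]+h\theta=x+hy$, we get
\[
\E\int_{B_R}|\phi^m([x]+h\theta)-\phi(x)|^2dx\le
\int_{[-1,1]^d}\|\phi^m(\cdot+hy)-\phi\|_R^2\,dy .
\]
The right side tends to $0$ by the continuity of translations in $L^2$.
\end{proof}

\subsection{Solutions to a lattice problem}
We look for a $TM$-valued lattice function $z^m=(u^m,v^m)$ with initial value
\eqref{eq:data} such that
\begin{equation}\label{eq:sde}
\begin{aligned}
du^m&=v^m\,dt,\\
dv^m&=\big[\mathbf S_{u^m}(v^m,v^m)+P(u^m)\Delta_hu^m+F^m\big]\,dt
+\sum_{l\le m}G^mq_l^m\,d\beta_l,
\end{aligned}
\end{equation}
where $F^m=f^m(u^m,v^m,Du^m)$ and $G^m=g^m(u^m,v^m,Du^m)$.

This is an equation on the finite-dimensional manifold $(TM)^{\Lambda_m}$.
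Indeed, the field $(v,\mathbf S_u(v,v))$ generates the geodesic flow, so it is
tangent to $TM$. At each site, all the other fields have the form $(0,\xi)$ with
$\xi\in T_uM$, so they are tangent too. The same is true of the Stratonovich
correction $(0,-\frac12|q^m|^2_{\ell^2}\,g_0^m(u^m)G^m)$. A Stratonovich equation
with smooth vector fields on a manifold has a unique strong solution up to its
explosion time; see \cite[Section 1.2]{Hsu}. Thus $z^m$ exists on a maximal
interval $[0,\zeta)$. As $M$ is compact, $v^m$ is unbounded on this interval if
$\zeta<\infty$. Lemma \ref{lem:energy} below shows that $\zeta=\infty$.

\begin{lemma}\label{lem:dcons}
For $A\in\{A^1,\dots,A^N\}$ and $\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:dcons}
\begin{split}
d(\lb v^m,Au^m\rb,\psi)&=\Big[(\lb F^m,Au^m\rb,\psi)
-\sum_k(\lb D_ku^m,Au^m\rb,D_k\psi)\Big]dt\\
&\quad+(\lb G^m,Au^m\rb q^m,\psi)\,d\beta .
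\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $m$. Since $\lb v,Av\rb=0$, we have
$d\lb v,Au\rb=\lb dv,Au\rb$. Since $Au$ is tangent, the term $\mathbf S_u(v,v)$
and the projection $P(u)$ drop out. Finally, \eqref{eq:parts} gives
\[
(\Delta_hu,\psi Au)=-\sum_k\big(D_ku,\,(D_k\psi)Au+(\tau_k\psi)AD_ku\big),
\]
and $\lb D_ku,AD_ku\rb=0$.
\end{proof}

\section{Tightness of the approximations}\label{sec:tight}

The lattice system does not have a finite speed of propagation, so we replace the
indicator of the light cone by a weight with exponential tails. Fix
$x_0\in\R^d$ and $T\ge0$, and put
\[
w^m(t,x)=\chi\Big(\frac{r(x)+\sigma_mt-T}{\sqrt h}\Big),
\]
where
\[
\chi(s)=\frac1{1+e^s},\qquad r(x)=\sqrt{h+|x-x_0|^2},\qquad
\sigma_m=e^{2\sqrt h}\big(1+\sqrt{dh}\big).
\]
As $m\to\infty$, $w^m(t,x)$ tends to $1$ if $|x-x_0|<T-t$ and to $0$ if
$|x-x_0|>T-t$. Moreover,
\begin{equation}\label{eq:weight}
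|D^-w^m(t,y)|\le-\partial_tw^m(t,x)\qquad\text{whenever }|x-y|\le h .
\end{equation}
To see this, let $s$ be the argument of $\chi$ at $(t,x)$. As $|\nabla r|\le1$,
the mean value theorem gives $D_k^-w^m(t,y)=h^{-1/2}\chi'(s_k)D_k^-r(y)$ with
$|s_k-s|\le2\sqrt h$. From $|\chi''|\le|\chi'|$ we get
$|\chi'(s_k)|\le e^{2\sqrt h}|\chi'(s)|$, and from $|\partial_k^2r|\le h^{-1/2}$
we get $|D^-r|\le1+\sqrt{dh}$. Since
$-\partial_tw^m(t,x)=\sigma_mh^{-1/2}|\chi'(s)|$, inequality \eqref{eq:weight}
follows.

Define the energy density and the weighted energy by
\[
\mathcal E^m=\tfrac12|v^m|^2+\tfrac12|Du^m|^2+\kappa,\qquad
E^m(t)=\int_{\R^d}w^m(t,x)\,\mathcal E^m(t,x)\,dx>0 .
\]

\begin{lemma}\label{lem:energy}
The solution $z^m$ is global. If $L$ is as in Theorem \ref{thm:energy} and
$\Gamma\ge0$ is bounded and $\mathscr F_0$-measurable, then
\begin{equation}\label{eq:energy}
\E\Big[\Gamma\sup_{s\le t}L(E^m(s))\Big]\le2e^{Ct}\,\E\big[\Gamma L(E^m(0))\big],
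\qquad t\ge0,
\end{equation}
where $C$ depends only on $c$, $c_\mu$ and $K_0$. Moreover,
\begin{equation}\label{eq:E0}
E^m(0)\to\mathbf e_{x_0,T}(0,z_0)\quad\text{in probability.}
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $m$. The energy $E$ is a smooth function of $t$ and of the
finitely many values of $z$. Since $v$ is tangent, It\^o's formula gives
$dE=\alpha\,dt+\eta\,d\beta$ on $[0,\zeta)$, where
$\eta=\int w\lb v,G\rb q\,dx$ and
\begin{align*}
\alpha&=\int(\partial_tw)\mathcal E\,dx+I
+\int w\big(\lb v,F\rb+\tfrac12|G|^2|q|_{\ell^2}^2\big)\,dx,\\
I&=(wv,\Delta_hu)+\sum_k(wD_kv,D_ku).
\end{align*}
By \eqref{eq:parts}, a translation, the Cauchy--Schwarz inequality and
\eqref{eq:weight},
\begin{align*}
I&=-\sum_k\big((D_kw)\tau_kv,D_ku\big)=-\sum_k\big((D_k^-w)v,D_k^-u\big)
\le\frac12\int|D^-w|\big(|v|^2+|D^-u|^2\big)\,dx\\
&=\frac12\int\Big(|D^-w|\,|v|^2+\sum_k\big(\tau_k|D^-w|\big)|D_ku|^2\Big)\,dx
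\le-\int(\partial_tw)\mathcal E\,dx .
\end{align*}
Together with \eqref{eq:growth}, this shows that $\alpha\le KE$ and
$|\eta|_{\ell^2}\le KE$, where $K$ depends only on $K_0$ and $c_\mu$. By It\^o's
formula and \eqref{eq:L}, the drift of $X=L(E)$ and the $\ell^2$ norm of its
diffusion coefficient are then both at most $c(K+K^2)X$.

Let $\zeta_j=\zeta\wedge\inf\{t<\zeta:E(t)\ge j\}$ and
$\phi(t)=\E[\Gamma\sup_{s\le t\wedge\zeta_j}X(s)]$. Since $w>0$, we have
$\zeta_j<\zeta$ when $\zeta<\infty$. Also $\phi$ is finite, because $E(0)$ is
bounded by Lemma \ref{lem:data}. The Burkholder--Davis--Gundy inequality and
Young's inequality give
\begin{align*}
\phi(t)&\le\E[\Gamma X(0)]+C_1\int_0^t\phi\,ds
+C_1\E\Big[\Gamma\Big(\sup_{s\le t\wedge\zeta_j}X(s)
\int_0^{t\wedge\zeta_j}X\,ds\Big)^{1/2}\Big]\\
&\le\E[\Gamma X(0)]+\frac12\phi(t)+\frac C2\int_0^t\phi\,ds ,
\end{align*}
with $C_1=C_1(c,K)$ and $C=2C_1+C_1^2$. By Gronwall's lemma,
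$\phi(t)\le2e^{Ct}\E[\Gamma X(0)]$. Now let $j\to\infty$. The choice $L(r)=r$,
$\Gamma=1$ shows that $\zeta=\infty$ a.s., and the general case gives
\eqref{eq:energy}.

For \eqref{eq:E0}, split the integral defining $E^m(0)$ at $|x-x_0|=T+1$. By
Lemma \ref{lem:data} and the bounded a.e.\ convergence of $w^m(0,\cdot)$, the
inner part tends to $\mathbf e_{x_0,T}(0,z_0)$ in probability. The outer part is
at most
\[
(C_0^2m^2+\kappa)\int_{|x-x_0|>T+1}e^{-\sqrt m\,(|x-x_0|-T)}\,dx,
\]
which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:tight}
For $R\in\N$ and $\varphi\in\mathscr D$, the following sequences are tight:
\begin{trivlist}
\item[(1)] $\mathcal N^m_R:=\sup_{t\le R}\int_{B_R}\mathcal E^m(t)\,dx$ in $\R$;
\item[(2)] $u^m$ in $C(\R_+;L^2_\loc)$;
\item[(3)] $(v^m,\varphi)$ in $C(\R_+)$.
\end{trivlist}
\end{lemma}

\begin{proof}[Proof of \textup{(1)}]
Take $x_0=0$ and $T=R+1+\sigma_1R$. Then $w^m\ge\frac12$ on $[0,R]\times B_R$ for
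all $m$. Inequality \eqref{eq:energy} with $L(r)=r$ and
$\Gamma=\mathbf 1_{\{E^m(0)\le a\}}$ gives
\[
\PP(\mathcal N_R^m>b)\le\PP(E^m(0)>a)+4e^{CR}a/b,\qquad a,b>0,
\]
and the sequence $E^m(0)$ is tight by \eqref{eq:E0}.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
It suffices to prove tightness in $C([0,R];L^2(B_R))$ for each $R$. The step
function $u^m(t)$ has jumps $hD_ku^m(t)$ across faces of area $h^{d-1}$. Its
total variation in $B_R$ is therefore at most
$\sum_k\int_{B_{R+d}}|D_ku^m(t)|\,dx$. So on the event
$\{\mathcal N^m_{R+d}\le b\}$, the functions $u^m(t)$, $t\le R$, lie in a fixed
bounded subset of $BV(B_R)\cap L^\infty(B_R)$. Such a set is relatively compact
in $L^1(B_R)$, hence in $L^2(B_R)$. On the same event,
$\|u^m(t)-u^m(s)\|_R\le\sqrt{2b}\,|t-s|$ for $s,t\le R$. The claim follows from
the Arzel\`a--Ascoli theorem and (1).
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
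Take any $R$ such that $\varphi$ is supported in $B_{R-1}$. By \eqref{eq:sde} and
\eqref{eq:parts}, the It\^o process $(v^m,\varphi)$ has diffusion coefficient
$(G^mq^m,\varphi)$ and drift
\[
\big(\mathbf S_{u^m}(v^m,v^m)+F^m,\varphi\big)
-\sum_k\big(D_ku^m,D_k(P(u^m)\varphi)\big).
\]
Since $P$ is Lipschitz on $M\subset\R^n$, both are bounded by
$C_\varphi(1+\int_{B_R}\mathcal E^m\,dx)$, uniformly in $m$. Let $X^m$ be the
process $(v^m,\varphi)$ stopped when $\int_{B_R}\mathcal E^m\,dx$ first exceeds
$b$. Then $\E|X^m(t)-X^m(s)|^4\le C_{\varphi,b,R}|t-s|^2$ for $s,t\le R$, and the
initial values are tight by (1). By Kolmogorov's criterion, $(X^m)$ is tight in
$C([0,R])$. As $X^m=(v^m,\varphi)$ on $[0,R]$ when $\mathcal N_R^m\le b$, the
claim follows from (1).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Choose a sequence $(\varphi_j)$ in $\mathscr D$ such that, for each $R\in\N$, its
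members supported in $B_R$ are dense in $L^2(B_R)$. By Lemma \ref{lem:tight},
each component of
\[
\Xi^m=\Big(z_0,\ \theta,\ \beta,\ u^m,\ \big((v^m,\varphi_j)\big)_{j\in\N},\
(\mathcal N_R^m)_{R\in\N}\Big)
\]
is tight. Hence $(\Xi^m)$ is tight in the Polish space
\[
\Hl(M)\times[0,1]^d\times C(\R_+)^\N\times C(\R_+;L^2_\loc)\times C(\R_+)^\N
\times\R^\N .
\]
By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies
of the $\Xi^m$ on one probability space that converge almost surely. After
removing a null set, they converge everywhere.

Denote the first three components of the $m$-th copy by
$(z_0^m,\theta^m,\beta^m)$. Since \eqref{eq:sde} has a unique strong solution,
$\Xi^m$ is a.s.\ a Borel function of its first three components. The remaining
components of the copy are therefore those of the solution of
\eqref{eq:data}--\eqref{eq:sde} built from $(z_0^m,\theta^m,\beta^m)$. From now
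on $z^m=(u^m,v^m)$ denotes this solution, so that Sections \ref{sec:prep} and
\ref{sec:tight} apply to it. We write
$(z_0,\theta,\beta,u,(V_j),(\mathcal N_R))$ for the limit, and we let $\mathbb F$
be the usual augmentation of the filtration generated by the process
$(u,(V_j),\beta)$.

\begin{lemma}\label{lem:limit}
The process $\beta$ is an $\mathbb F$-Wiener sequence. There is a process $v$
such that $z=(u,v)$ is adapted, weakly continuous and $\Hl(M)$-valued, $z(0)=z_0$
a.s., and
\begin{equation}\label{eq:conv}
u^m(t)\to u(t)\ \text{in }L^2_\loc,\qquad Du^m(t)\wto\nabla u(t),\qquad
v^m(t)\wto v(t)
\end{equation}
for all $t\ge0$ and all $\omega$.
\end{lemma}

\begin{proof}
Fix $\omega$. The sequences $\mathcal N^m_R$ converge, so
\begin{equation}\label{eq:bound}
\sup_m\,\sup_{t\le R}\big(\|v^m(t)\|_R+\|Du^m(t)\|_R\big)<\infty,\qquad R\in\N .
\end{equation}
Since $(v^m(t),\varphi_j)\to V_j(t)$ for all $j$, the sequence $v^m(t)$ has a
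weak limit $v(t)$, and $(v(t),\varphi_j)=V_j(t)$. Similarly,
$(D_ku^m(t),\varphi)=-(u^m(t),D_k^-\varphi)\to-(u(t),\partial_k\varphi)$ for
$\varphi\in\mathscr D$. Thus $u(t)\in H^1_\loc$ and \eqref{eq:conv} holds.

The path $z$ is locally bounded in $\Hl$ by \eqref{eq:bound}, while $u$ is
continuous in $L^2_\loc$ and each $V_j$ is continuous. Hence $z$ is weakly
continuous. We have $u(t)\in M$ a.e.\ because $M$ is closed, and the identity
$v^m=P(u^m)v^m$ passes to the limit by \eqref{eq:ws}. So $z(t)\in\Hl(M)$. By
Lemma \ref{lem:data}, $z^m(0)-z_0^m\to0$ in $L^2_\loc$ in probability, whence
$z(0)=z_0$ a.s.

The pairings of the two components with the $\varphi_j$ form a countable
separating family of continuous functions on the Polish space $\Hl$, so they
generate its Borel $\sigma$-algebra. Hence $z$ is adapted. Finally,
$\beta^m(t+\cdot)-\beta^m(t)$ is independent of the restriction of
$(u^m,((v^m,\varphi_j))_j,\beta^m)$ to $[0,t]$. Independence is preserved in the
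limit, and $\beta$ has the same law as $\beta^m$. So $\beta$ is a Wiener sequence
for the filtration generated by $(u,(V_j),\beta)$, and hence for its usual
augmentation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:limit} and Proposition \ref{prop:cons}, it remains to verify
\eqref{eq:sol1} and \eqref{eq:cons}. All terms are continuous in $t$, so it
suffices to do this almost surely for each fixed $t$. Identity \eqref{eq:sol1}
follows from $du^m=v^m\,dt$, \eqref{eq:conv} and \eqref{eq:bound}.

The four functions
\[
\lb v^m,Au^m\rb,\qquad\lb D_ku^m,Au^m\rb,\qquad\lb F^m,Au^m\rb,\qquad
\lb G^m,Au^m\rb
\]
in \eqref{eq:dcons} are affine in $(v^m,Du^m)$. By \eqref{eq:ws} and
\eqref{eq:conv}, they converge weakly at every time to their counterparts in
\eqref{eq:cons}. By \eqref{eq:bound}, for each $\omega$ they are bounded in
$L^2(B_R)$ uniformly in $m$ and in $s\le R$. Also $D_k\psi\to\partial_k\psi$
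uniformly, with supports in a fixed ball $B_R$. So all terms in the integrated
form of \eqref{eq:dcons}, except the stochastic integral, converge pathwise to
the corresponding terms of \eqref{eq:cons}.

For the stochastic integral, put $\gamma^m=\lb G^m,Au^m\rb\psi$ and
$\gamma=\lb G,Au\rb\psi$. The integrands are $H^m=\int\gamma^mq^m\,dx$ and
$H=\int\gamma q\,dx$. At each time,
\[
|H^m-H|_{\ell^2}\le\|\gamma^m\|_R\,\|q^m-q\|_{L^2(B_R;\ell^2)}
+\Big(\sum_l(\gamma^m-\gamma,q_l)^2\Big)^{1/2}.
\]
The first term tends to $0$ because $q^m\to q$ pointwise and boundedly. The
second tends to $0$ because $\gamma^m\wto\gamma$ and $\sum_l\|q_l\|_R^2<\infty$.
For each $\omega$, both terms are bounded uniformly in $m$ and in $s\le t$. Hence
$H^m\to H$ in $L^2(0,t;\ell^2)$ pathwise. By Lemma \ref{lem:si},
$\int_0^tH^m\,d\beta^m\to\int_0^tH\,d\beta$ in probability. This proves
\eqref{eq:cons}.
\end{proof}

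\begin{proof}[Proof of Theorem \ref{thm:energy}]
We use the solution just constructed. Fix $x_0,T,t,L$ and write
$\mathbf e(s)=\mathbf e_{x_0,T}(s,z(s))$. This function is lower semicontinuous
in $s$, so the suprema below are measurable. On $B(x_0,T-s)$ we have
$w^m(s)\to1$ pointwise and boundedly. By \eqref{eq:conv}, the functions
$\sqrt{w^m(s)}\,v^m(s)$ and $\sqrt{w^m(s)}\,Du^m(s)$ converge weakly in $L^2$ of
this ball to $v(s)$ and $\nabla u(s)$. Therefore
$\mathbf e(s)\le\liminf_mE^m(s)$. As $L$ is continuous and nondecreasing,
\[
\sup_{s\le t}L(\mathbf e(s))\le\liminf_m\,\sup_{s\le t}L(E^m(s)).
\]
By \eqref{eq:E0}, and since $z_0^m\to z(0)$ in $\Hl$, we have
$E^m(0)\to\mathbf e(0)$ a.s.\ along a further subsequence.

Let $\delta>0$, and let $\Phi\ge0$ be a bounded continuous function on $\Hl$.
Apply \eqref{eq:energy} with $\Gamma=\Phi(z_0^m)/(\delta+L(E^m(0)))$. Fatou's
lemma gives
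\[
\E\bigg[\Phi(z(0))\,\frac{\sup_{s\le t}L(\mathbf e(s))}{\delta+L(\mathbf e(0))}
\bigg]\le2e^{Ct}\int\Phi\,d\Theta .
\]
Both sides are integrals of $\Phi$ against finite Borel measures on a metric
space. The inequality therefore extends to all Borel functions $\Phi\ge0$. Take
$\Phi=\mathbf 1_{\mathcal A}\cdot(\delta+L(\mathbf e_{x_0,T}(0,\cdot)))$ and let
$\delta\to0$.
\end{proof}

\appendix
\section{Convergence of stochastic integrals}

The following lemma is well known. It goes back to Skorokhod, and versions of it
appear in \cite[Lemma 3.1]{GK} and \cite[Lemma 2.1]{DGT}. We include a proof.

\begin{lemma}\label{lem:si}
Let $\beta^m,\beta$ be Wiener sequences on one probability space, each for its
own filtration. Let $H^m,H$ be processes with paths in $L^2(0,t;\ell^2)$,
progressively measurable for the respective filtrations. Suppose that, almost
surely, $\beta^m_l\to\beta_l$ in $C([0,t])$ for each $l$ and $H^m\to H$ in
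$L^2(0,t;\ell^2)$. Then $\int_0^tH^m\,d\beta^m\to\int_0^tH\,d\beta$ in
probability.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(0,t;\ell^2)$, and divide $(0,t]$ into $J$
equal intervals. Let $\Pi_JH$ be zero on the first interval. On each later
interval, let it be the mean of $H$ over the preceding one, with all coordinates
$l>J$ set to zero. The operators $\Pi_J$ preserve adaptedness and are
contractions. They converge strongly to the identity, as one checks on continuous
functions.

For fixed $J$, we have $\int_0^t\Pi_JH^m\,d\beta^m\to\int_0^t\Pi_JH\,d\beta$
a.s., since these integrals are finite sums that converge term by term. By
\eqref{eq:prob},
\[
\limsup_m\PP\Big(\Big|\int_0^t(H^m-\Pi_JH^m)\,d\beta^m\Big|>\varepsilon\Big)
\le\frac{\delta^2}{\varepsilon^2}+\PP\big(\|H-\Pi_JH\|\ge\delta\big),
\]
and the same bound holds for $\int_0^t(H-\Pi_JH)\,d\beta$. Let $J\to\infty$ and
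then $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP} S. Bartels, X. Feng and A. Prohl, \emph{Finite element
approximations of wave maps into spheres}, SIAM J. Numer. Anal. \textbf{46}
(2007), 61--87.

\bibitem{Bethuel} F. Bethuel, \emph{The approximation problem for Sobolev maps
between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{BO07} Z. Brze\'zniak and M. Ondrej\'at, \emph{Strong solutions to
stochastic wave equations with values in Riemannian manifolds}, J. Funct. Anal.
\textbf{253} (2007), 449--481.

\bibitem{BO11} Z. Brze\'zniak and M. Ondrej\'at, \emph{Weak solutions to
stochastic wave equations with values in Riemannian manifolds}, Comm. Partial
Differential Equations \textbf{36} (2011), 1624--1653.

\bibitem{BO} Z. Brze\'zniak and M. Ondrej\'at, \emph{Stochastic geometric wave
equations with values in compact Riemannian homogeneous spaces}, Ann. Probab.
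\textbf{41} (2013), 1938--1977. Statements are cited by their numbers in
arXiv:1101.4835v1.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, \emph{Local martingale
and pathwise solutions for an abstract fluids model}, Phys. D \textbf{240}
(2011), 1123--1144.

\bibitem{Freire} A. Freire, \emph{Global weak solutions of the wave map system to
compact homogeneous spaces}, Manuscripta Math. \textbf{91} (1996), 525--533.

\bibitem{GW} Z. Geng and C. Wang, \emph{On variational approximations for wave
maps}, arXiv:2605.17536 (2026).

\bibitem{GK} I. Gy\"ongy and N. Krylov, \emph{Existence of strong solutions for
It\^o's stochastic equations via approximations}, Probab. Theory Related Fields
\textbf{105} (1996), 143--158.

\bibitem{Helein} F. H\'elein, \emph{Regularity of weakly harmonic maps from a
surface into a manifold with symmetries}, Manuscripta Math. \textbf{70} (1991),
203--218.

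\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, Graduate
Studies in Mathematics 38, American Mathematical Society, 2002.

\bibitem{Jak} A. Jakubowski, \emph{The almost sure Skorokhod representation for
subsequences in nonmetric spaces}, Theory Probab. Appl. \textbf{42} (1997),
167--174.

\bibitem{KW} T. K. Karper and F. Weber, \emph{A new angular momentum method for
computing wave maps into spheres}, SIAM J. Numer. Anal. \textbf{52} (2014),
2073--2091; arXiv:1312.3257.

\bibitem{MoS} J. D. Moore and R. Schlafly, \emph{On equivariant isometric
embeddings}, Math. Z. \textbf{173} (1980), 119--133.

\bibitem{MS} S. M\"uller and M. Struwe, \emph{Spatially discrete wave maps on
$(1+2)$-dimensional space-time}, Topol. Methods Nonlinear Anal. \textbf{11}
(1998), 295--320.

\bibitem{O} M. Ondrej\'at, \emph{Stochastic nonlinear wave equations in local
Sobolev spaces}, Electron. J. Probab. \textbf{15} (2010), 1041--1091.

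\bibitem{PZ} S. Peszat and J. Zabczyk, \emph{Stochastic evolution equations with
a spatially homogeneous Wiener process}, Stochastic Process. Appl. \textbf{72}
(1997), 187--204.

\bibitem{Shatah} J. Shatah, \emph{Weak solutions and development of singularities
of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. \textbf{41} (1988),
459--469.

\bibitem{SSB} P.-L. Sulem, C. Sulem and C. Bardos, \emph{On the continuous limit
for a system of classical spins}, Comm. Math. Phys. \textbf{107} (1986),
431--454.

\bibitem{Zhou} Y. Zhou, \emph{Global weak solutions for $1+2$ dimensional wave
maps into homogeneous spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{16} (1999), 411--422.

\end{thebibliography}
\end{document}
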